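\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcounter{result}
\newtheorem{theorem}[result]{Theorem}
\newtheorem{proposition}[result]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{hylland}{Hylland's theorem for two voters}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\trianglerighteq}

\begin{document}

\title{Unanimous and Strategy-Proof Voting under Uncertainty:\\ Random Dictatorship by Forecasting Contest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group must choose a contingent plan. Its members maximize subjective expected utility, and both their tastes and their beliefs are private. On a finite state space, no deterministic rule is anonymous, unanimous and strategy-proof. We allow lotteries, let the state space be finite or atomless, and determine what unanimity and strategy-proofness then permit. With three or more outcomes, every measurable rule satisfying these two axioms draws one voter in each state and implements her favorite outcome. Outside a null set of belief profiles, the chances of being drawn depend on beliefs alone and form a \textit{contest}: by reporting her belief truthfully, a voter minimizes the expected chance of each of her rivals. Conversely, every contest yields a unanimous and strategy-proof rule. This is a common generalization of Hylland's random dictatorship theorem and of the top-selection property of Bahel and Sprumont. On a finite state space, the rules that are continuously differentiable in beliefs are exactly those built from bilateral proper scoring rules, and each anonymous one is given by a single bounded proper scoring rule.
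\end{abstract}

\noindent\emph{JEL classification}: D71, D81, D82

\medskip\noindent\textbf{Keywords}: social act, subjective expected utility, strategy-proofness, random dictatorship, proper scoring rule.

\section{Introduction}

Members of a group often disagree in two ways at once. Directors drafting a plan for next year may differ on what the firm should do, and also on the chances of a recession. Governments negotiating an emergency protocol may differ on the right response, and also on which emergency is likely. A voting rule for such decisions has to elicit tastes and beliefs together, and a voter may distort either one to gain an advantage.

\subsection{Problem and main axioms}

We study the choice of an \textit{act}, which specifies what society does in each state of nature. Voters rank acts by subjective expected utility. Three requirements are classical. \textit{Strategy-proofness} asks that truthful reporting be a dominant strategy. \textit{Unanimity} asks that an outcome ranked first by everybody be chosen for sure. \textit{Anonymity} asks that voters be treated symmetrically.

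Bahel and Sprumont (2020) describe the deterministic rules that satisfy the first two requirements on a finite state space. None of them satisfies the third. Bahel (2024) keeps anonymity by weakening unanimity, and shows that the price is high: in each state, all outcomes but two must be discarded before anybody votes.

The other way to restore symmetry is to use lotteries. When all probabilities are objective, the consequences are known from Gibbard (1977) and Hylland (1980): unanimity and strategy-proofness leave only random dictatorships with fixed weights. We ask what these axioms leave when society may randomize \textit{and} voters hold private beliefs, as in the framework of Anscombe and Aumann (1963). There is reason to hope for much more than random dictatorship. Voters who disagree about probabilities can compensate each other through bets, and such compensation might pay for the adoption of a compromise. Example \ref{ExPublic} shows that this is indeed possible when beliefs are publicly known.

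\subsection{Illustration: three partners and a harvest}\label{Toy}

Three partners own a vineyard. They must agree in the spring on how to spend the autumn budget: on advertising, on new barrels, or on a larger cellar. The plan may depend on whether a late frost occurs.

Consider the following procedure. Each partner names her favorite project and her probability $\pi_i$ of frost. Her score is $1-(1-\pi_i)^2$ if there is frost, and $1-\pi_i^2$ otherwise. One partner is then drawn, partner $i$ having the chance
\[
\tfrac13\,\big(1+\text{her score}-\text{the average score of the other two}\big),
\]
and the project she named is carried out. If the reported probabilities are $0.9$, $0.5$ and $0.1$, the chances are $(\frac{38}{75},\frac{29}{75},\frac{8}{75})$ after a frost and $(\frac{8}{75},\frac{29}{75},\frac{38}{75})$ otherwise.

This procedure is anonymous, unanimous and strategy-proof. It discards no outcome in advance, and it responds to every voter's belief. We will show that, up to the choice of the scoring rule, it is the only procedure satisfying the three axioms that varies smoothly with beliefs.

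\subsection{Main contribution and results}

A \textit{contest} assigns to each belief profile and each state a probability distribution over the voters, in such a way that a truthful report minimizes the expected winning chance of each of one's rivals. The associated \textit{contest rule} implements the winner's favorite outcome.

Our main result, Theorem \ref{ThmChar}, states that \textit{the unanimous and strategy-proof rules are the contest rules}, up to tie-breaking on a null set of belief profiles. It holds for any number of voters, any finite set of at least three outcomes, and finite as well as atomless state spaces. No continuity is assumed. The theorem has three consequences. A compromise that is nobody's favorite is never chosen, at any profile. Intensities of taste cannot be used to allocate influence. Beliefs can be used, and the only way to use them is to let voters compete for the right to decide.

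Theorem \ref{ThmSmooth} gives closed formulas when the state space is finite and the rule is continuously differentiable in beliefs. Each voter is then paid, in winning probability, a proper score by each other voter. Under anonymity all these scores coincide, and we obtain the procedure of Subsection \ref{Toy} with an arbitrary smooth proper scoring rule taking values in $[0,1]$. Proposition \ref{PropFair} shows that every anonymous contest, smooth or not, is envy-free. The two theorems are proved in the appendix.

\subsection{Related literature}

First, the closest work is Bahel and Sprumont (2020). They prove that a deterministic, unanimous and strategy-proof rule on a finite state space is a \textit{top selection}: it assigns states to voters on the basis of beliefs alone. They go on to list the admissible assignment rules. Our definition of a contest is the fractional version of their incentive condition on assignment rules. Theorem \ref{ThmChar} extends the top-selection property to random rules and to infinite state spaces, by a different proof; we do not rederive their list. Bahel (2024) and Panda and Pramanik (2026) also work with deterministic rules and finitely many states. The latter show that obvious strategy-proofness and unanimity force dictatorship.

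Second, with a single state our theorem reduces to that of Hylland (1980), the cardinal strengthening of the random dictatorship theorem of Gibbard (1977). Published proofs are given by Dutta, Peters and Sen (2007, 2008) and Nandeibam (2013). We use the two-voter case to start an induction. Merging two voters to reduce the size of the electorate is a standard device; see Sen (2001). Barber\`a, Bogomolnaia and van der Stel (1998) found that twice continuously differentiable strategy-proof rules over lotteries separate across voters. Theorem \ref{ThmSmooth} contains an analogous separation.

Third, the formula of Subsection \ref{Toy} is not new. It comes from the competitive scoring rules of Kilgour and Gerchak (2004). Lambert et al.\ (2008) characterize such formulas among wagering mechanisms with monetary payments, and Witkowski et al.\ (2023) use this one to award a prize to a forecaster. In those papers the competition is part of the model. Here it is derived from axioms on a public decision. For two voters, a contest that partitions an interval of states is also a truthful cake-cutting mechanism. Bu, Song and Tao (2023) show, for piecewise constant densities, that deterministic mechanisms of this kind cannot guarantee one half to each agent.

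\section{The model}

The set of voters is $N=\{1,\dots,n\}$, with $n\ge2$. The set of outcomes $X$ is finite, with $|X|\ge3$, and every outcome is available in every state. The states form a nonzero finite measure space $(\Omega,\Sigma,\lambda)$ such that $L^1=L^1(\lambda)$ is separable. The leading cases are a finite set with the counting measure and $[0,1]$ with Lebesgue measure. Functions on $\Omega$ that agree $\lambda$-almost everywhere are identified. For $q\in L^1$ and $g\in L^\infty=L^\infty(\lambda)$, write $\ip{q}{g}=\int qg\,d\lambda$.

\subsection{Preferences}

An \textit{act} is a family $f=(f_x)_{x\in X}$ of nonnegative elements of $L^\infty$ with $\sum_x f_x=1$. Here $f_x(\omega)$ is the probability of outcome $x$ in state $\omega$. An act is \textit{deterministic}, as in Savage (1954), if each $f_x$ is the indicator of an event. We write $\delta_x$ for the act yielding $x$ for sure. For $u\in\mathbb{R}^X$, let $f\cdot u=\sum_x u(x)f_x$.

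A \textit{valuation} is an injective function $v_i:X\to[0,1]$ with minimum $0$ and maximum $1$. Its maximizer $\tau(v_i)$ is its \textit{top}. The set of valuations is $\V$. A \textit{belief} is a density $p_i\in L^1$ with $p_i>0$ and $\int p_i\,d\lambda=1$. Thus voters agree on which events are null, and need agree on nothing else. The set of beliefs $\B$ carries the $L^1$ distance $\|\cdot\|$. A voter with preference $(v_i,p_i)$ evaluates $f$ by $\ip{p_i}{f\cdot v_i}$.

\subsection{Social choice functions and null sets}

A \textit{social choice function} (SCF) $\varphi$ assigns an act $\varphi(v,p)$ to each $(v,p)\in\V^N\times\B^N$. It is \textit{measurable} if $p\mapsto\ip{r}{\varphi_x(v,p)}$ is Borel for all $v$, $x$ and $r\in L^1$. It is \textit{continuous in beliefs} if these maps are continuous.

Call a Borel probability measure $\mu$ on $\B$ \textit{diffuse} if it charges every nonempty open set, and every continuous sublinear function on $L^1$ has a unique subgradient at $\mu$-almost every belief. When $\Omega$ is finite, the uniform distribution on the simplex is diffuse. Diffuse measures always exist (see Subsection \ref{Prelim}). We fix any one of them, and ``almost every belief profile'' refers to $\mu^n$.

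\subsection{Basic axioms}

An SCF $\varphi$ is \textit{strategy-proof} if, for all $i$, $(v,p)$ and $(v_i',p_i')$,
\[
\ip{p_i}{\varphi(v,p)\cdot v_i}\ \ge\ \ip{p_i}{\varphi((v_i',v_{-i}),(p_i',p_{-i}))\cdot v_i}.
\]
It is \textit{unanimous} if $\varphi(v,p)=\delta_x$ whenever $\tau(v_i)=x$ for all $i$. It is \textit{anonymous} if $\varphi(\sigma v,\sigma p)=\varphi(v,p)$ for every permutation $\sigma$ of $N$, where $(\sigma v)_i=v_{\sigma(i)}$ and $(\sigma p)_i=p_{\sigma(i)}$.

Given strategy-proofness, unanimity only requires that each $\delta_x$ be chosen at some profile. Indeed, starting from such a profile, replacing the reports one at a time by preferences with top $x$ cannot change the chosen act.

\section{Contests and contest rules}

\subsection{Definition}

A \textit{contest} is a family of maps $s_j:\B^N\to L^\infty$, $j\in N$, such that $s_j\ge0$, $\sum_j s_j=1$, and
\begin{equation}\label{EqContest}
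\ip{p_i}{s_j(p)}\ \le\ \ip{p_i}{s_j(q,p_{-i})}\qquad\text{for all } i\ne j,\ p\in\B^N,\ q\in\B .
\end{equation}
We read $s_j(p)(\omega)$ as the chance that $j$ wins in state $\omega$. Summing (\ref{EqContest}) over $j\ne i$ shows that a truthful report also maximizes one's own expected chance. A contest is \textit{anonymous} if $s_i(\sigma p)=s_{\sigma(i)}(p)$ for all $i$, $p$ and $\sigma$. The \textit{contest rule} generated by $s$ is
\begin{equation}\label{EqRule}
\varphi(v,p)=\sum_{j\in N}s_j(p)\,\delta_{\tau(v_j)} .
\end{equation}

\begin{proposition}\label{PropSuff}\textbf{Sufficiency.}
Every contest rule is unanimous and strategy-proof. It is anonymous if the contest is anonymous.
\end{proposition}

\begin{proof}
Only strategy-proofness needs an argument. If the reported tops are $x_1,\dots,x_n$, the utility of voter $i$ is $1-\sum_j(1-v_i(x_j))\ip{p_i}{s_j}$. A truthful report makes the term $j=i$ vanish, and by (\ref{EqContest}) it minimizes each of the other terms.
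\end{proof}

\subsection{Building blocks}

\subsubsection{Scoring contests}

A \textit{proper scoring rule} is a map $S:\B\to L^\infty$ with $\ip{q}{S(q)}\ge\ip{q}{S(q')}$ for all $q,q'\in\B$. Choose $w_j\in L^\infty$ with $\sum_jw_j=1$, and a proper scoring rule $S_{ij}$ for each ordered pair of distinct voters. Put
\begin{equation}\label{EqScoring}
s_j(p)=w_j+\sum_{i\ne j}\big[S_{ji}(p_j)-S_{ij}(p_i)\big].
\end{equation}
These functions sum to one, and $p_i$ enters $s_j$ only through $-S_{ij}(p_i)$. They therefore form a contest whenever they are nonnegative. We call it a \textit{scoring contest}. In particular, a single proper scoring rule with $0\le S\le1$ gives the anonymous scoring contest
\begin{equation}\label{EqELF}
s_j(p)=\frac1n\Big[1+S(p_j)-\frac1{n-1}\sum_{i\ne j}S(p_i)\Big].
\end{equation}

\subsubsection{Pools}

Fix a bet $e\in L^\infty$, and let $Y(p)=\{i:\ip{p_i}{e}>0\}$ be the set of voters who like it. Choose real stakes $k_j(Y)$, for $Y\subseteq N$, such that $\sum_jk_j(Y)=0$ and $k_j(Y\cup\{i\})\le k_j(Y)$ for $i\ne j$. Then $s_j(p)=w_j+k_j(Y(p))\,e$ is a contest whenever it is nonnegative. Indeed, a voter who likes the bet lowers every rival's stake by saying so, and a voter who dislikes it raises every rival's stake by saying so.

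\begin{example}\label{ExPool}
Let $w_j=1/n$ and $e=\one_A-\frac1{n-1}\one_{\Omega\setminus A}$ for an event $A$. Put $k_j(\emptyset)=0$, and $k_j(Y)=\one_{\{j\in Y\}}/|Y|-1/n$ for $Y\neq\emptyset$. This is an anonymous contest. If some voters give $A$ a probability above $1/n$, they share the right to decide on $A$ equally, and they compensate the others outside $A$. A lone believer in $A$ thus wins for sure on $A$. Under (\ref{EqELF}), no chance ever exceeds $2/n$.
\end{example}

\begin{proposition}\label{PropFair}\textbf{No envy.}
In an anonymous contest, $\ip{p_i}{s_i(p)}\ge\ip{p_i}{s_j(p)}$ for all $i$, $j$ and $p$. In particular, every voter expects to win with probability at least $1/n$.
\end{proposition}

\begin{proof}
Let $p'$ be obtained from $p$ by giving $j\ne i$ the belief $p_i$. The incentive constraints of $j$ at $p'$, together with anonymity, give
$\ip{p_i}{s_i(p)}\ge\ip{p_i}{s_i(p')}=\ip{p_i}{s_j(p')}\ge\ip{p_i}{s_j(p)}$.
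\end{proof}

\section{Characterization: main results}

The next theorem is the converse of Proposition \ref{PropSuff}.

\begin{theorem}\label{ThmChar}\textbf{Characterization.}
Let $\varphi$ be a measurable, unanimous and strategy-proof SCF.
\begin{enumerate}
\item[(i)] At every profile $(v,p)$, we have $\varphi_y(v,p)=0$ for all $y\notin\{\tau(v_1),\dots,\tau(v_n)\}$.
\item[(ii)] There is a contest $s$ such that, for every $v$, formula (\ref{EqRule}) holds at almost every belief profile. The contest is unique up to a null set, and it can be taken anonymous if $\varphi$ is anonymous.
\item[(iii)] If $\varphi$ is continuous in beliefs, then $s$ can be chosen so that (\ref{EqRule}) holds at every profile.
\end{enumerate}
\end{theorem}

If $\varphi$ selects only deterministic acts, the functions $s_j(p)$ are, for almost every $p$, the indicators of a partition of $\Omega$. The top-selection property therefore holds for Savage acts on an atomless state space as well.

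The proof has three main steps. The hardest case is that of two opposing camps. There we construct a quantity that is nonnegative in every state, and is positive if a compromise is used. It is a difference of two proper scoring rules in one voter's belief, and it vanishes when that voter shares the belief of a suitable other voter. Lemma \ref{LemScores}(c) shows that such a quantity must vanish everywhere. Next, a Condorcet cycle shows that the power of a coalition is additive, state by state. Finally, an induction extends the formula to any configuration of tops.

\begin{theorem}\label{ThmSmooth}\textbf{Smooth rules.}
Let $\Omega$ be finite, and suppose that $\varphi(v,\cdot)$ is continuously differentiable for every $v$.
\begin{enumerate}
\item[(i)] The SCF $\varphi$ is unanimous and strategy-proof if and only if it is the contest rule of a scoring contest (\ref{EqScoring}) with continuously differentiable $S_{ij}$.
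\item[(ii)] It is anonymous, unanimous and strategy-proof if and only if it is the contest rule of (\ref{EqELF}) for some continuously differentiable proper scoring rule $S:\B\to[0,1]^\Omega$.
\end{enumerate}
\end{theorem}

\section{Discussion}

Theorem \ref{ThmChar} cannot be obtained by applying Hylland's theorem at each belief profile. With fixed and different beliefs, its conclusion is false.

\begin{example}\label{ExPublic}
Let $X=\{a,b,c\}$, and let two voters have the publicly known beliefs $(\frac34,\frac14)$ and $(\frac14,\frac34)$ over two states. Take lotteries $m^1,m^2$ over $X$ with $m^1\le3m^2$ and $m^2\le3m^1$. The act yielding $(3m^1-m^2)/2$ in the first state and $(3m^2-m^1)/2$ in the second is perceived by voter $i$ as $m^i$.

Call voter 1 \textit{conciliatory} if $v_1(a)=1>v_1(c)>\frac12$, and voter 2 conciliatory if $v_2(b)=1>v_2(c)>\frac12$. Let $m^1$ give probability $\frac12$ to each voter's top, unless voter 2 is conciliatory. In that case let $m^1$ be voter 1's best lottery in the list
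\[
\delta_b,\qquad 0.5\,\delta_a+0.5\,\delta_b,\qquad 0.6\,\delta_c+0.4\,\delta_b,\qquad 0.4\,\delta_a+0.2\,\delta_c+0.4\,\delta_b,
\]
with ties going to the earlier entry. Define $m^2$ symmetrically, exchanging $a$ and $b$. The two lotteries coincide unless one voter is conciliatory and the other has top $c$. In that case they put weights $(0.6,0.4)$ and $(0.5,0.5)$ on the same two outcomes. So the act is always well defined.

The resulting rule is unanimous. No voter gains by misreporting her valuation, since she receives her best lottery from a menu that she cannot affect. Yet when both voters are conciliatory, the compromise $c$ has probability $0.2$.
\end{example}

The hypotheses of Theorem \ref{ThmChar} on axioms and outcomes are needed. Constant rules are strategy-proof, utilitarian rules are unanimous, and neither are contest rules. With two outcomes and three voters, majority voting satisfies both axioms and is not a contest rule.

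The null set in part (ii) cannot be removed. With two states and two voters, let voter 1 win in the state she finds more likely and voter 2 in the other. When voter 1 finds the states equally likely, the tie may be broken by any function of her valuation.

Two questions remain open. We describe nonsmooth contests by the inequalities (\ref{EqContest}), and not by a list of formulas; Example \ref{ExPool} shows that they go beyond (\ref{EqELF}) even under anonymity. We also assume that all outcomes are available in all states. If availability depends on the state, as in Bahel (2024), one can run a separate contest, using conditional beliefs, on each event where the available set is constant. This gives unanimous and strategy-proof rules, but we do not prove a converse for that model.

\section{Conclusion}

Lotteries reconcile anonymity, unanimity and strategy-proofness under subjective uncertainty, and they allow every voter's belief to matter. Our results identify the only way in which this can happen. Society must delegate its decision, in each state, to a single voter, and that voter must be selected by a forecasting contest. For a designer who wants a smooth and anonymous rule on a finite state space, the only remaining choice is that of one proper scoring rule.

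\section{Appendix: proofs of the results}

\subsection{Preliminaries}\label{Prelim}

We use the following published result (Hylland, 1980; Dutta, Peters and Sen, 2007, 2008).

\begin{hylland}
Let $|X|\ge3$, and let $\mathcal U$ be the set of functions $X\to[0,1]$ with minimum $0$, maximum $1$ and a unique maximizer. Suppose that $m$ maps $\mathcal U^2$ to lotteries over $X$, that truthful reporting always maximizes each voter's expected utility, and that a common top is always chosen with probability one. Then there is $\gamma\in[0,1]$ such that $m(u_1,u_2)=\gamma\delta_{\tau(u_1)}+(1-\gamma)\delta_{\tau(u_2)}$ for all $u_1,u_2$.
\end{hylland}

Fix a free ultrafilter on $\mathbb N$. The theorem also holds with $\V$ in place of $\mathcal U$. To see this, approximate each $u\in\mathcal U$ by a fixed sequence in $\V$ with the same top (the constant sequence if $u\in\V$), and extend $m$ by taking limits along the ultrafilter. Both hypotheses survive the limit.

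\medskip\noindent\textit{Existence of diffuse measures.} Let $(r_m)$ be a dense sequence in $\B$, and let $\xi_m$ be independent exponential variables with means $2^{-m}$. Let $\mu$ be the law of $\sum\xi_mr_m/\sum\xi_m$. Each $\xi_m$ exceeds any given multiple of the sum of the others with positive probability, so $\mu$ has full support. Let $h$ be continuous and sublinear. Given the other variables, $h(\sum\xi_lr_l)$ is convex in $\xi_m$, hence almost surely differentiable in $\xi_m$. So, almost surely, all subgradients of $h$ at $\sum\xi_lr_l$ agree on every $r_m$. The $r_m$ span a dense subspace of $L^1$, so the subgradient is unique. Rescaling the point does not affect this.

\medskip\noindent\textit{Notation.} Let $\LL=L^\infty(\mu^n\otimes\lambda)$, the dual of $L^1(\mu^n\otimes\lambda)$. We view its elements as bounded measurable maps $g:\B^N\to L^\infty$. Equalities and inequalities in $\LL$ hold almost everywhere. For $g,g'\in\LL$, put $\E_ig(p)=\ip{p_i}{g(p)}$, and write $g\dom_ig'$ if
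\[
\ip{p_i}{g(p)}\ \ge\ \ip{p_i}{g'(q,p_{-i})}\qquad\text{for }\mu^{n+1}\text{-almost every }(p,q).
\]
This relation depends on $g$ only through $\E_ig$. Integrating against bounded nonnegative test functions shows that it is preserved under weak$^*$ limits of the pair $(g,g')$. In the same way, bounds on $\E_ig$ by a fixed bounded measurable function are preserved under weak$^*$ limits.

Call $g$ \textit{$i$-proper} if $g\dom_ig$. The $i$-proper elements form a convex cone containing all constants. Let $\D_i$ be the vector space of differences of $i$-proper elements.

\begin{lemma}\label{LemScores}\textbf{Differences of proper scores.}
\begin{enumerate}
\item[(a)] If $g\dom_ig'$, then $\E_ig\ge\E_ig'$.
\item[(b)] If $g\in\D_i$ and $\E_ig=0$, then $g=0$.
\item[(c)] Suppose that $g\in\D_i$, $g\ge0$, and $\E_ig(p)\le C\|p_i-p_k\|$ almost everywhere, for some $k\ne i$ and some constant $C$. Then $g=0$.
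\end{enumerate}
\end{lemma}

\begin{proof}
We use the convex representation of proper scores (Savage, 1971). By Fubini's theorem, it suffices to argue for a fixed $p_{-i}$ outside a null set; we drop it from the notation. Define
\[
h_g(r)=\operatorname*{ess\,sup}_{q}\ \ip{r}{g(q)},\qquad r\in L^1 ,
\]
where the essential supremum is taken with respect to $\mu$. This function is sublinear and Lipschitz. By separability, almost every $q$ satisfies $\ip{r}{g(q)}\le h_g(r)$ for all $r$. The relation $g\dom_ig'$ says that $\ip{q}{g(q)}\ge h_{g'}(q)$ for almost every $q$. This proves (a). It also shows that, if $g$ is $i$-proper, then for almost every $q$ we have $h_g(q)=\ip{q}{g(q)}$ and $g(q)$ is a subgradient of $h_g$ at $q$.

For (b) and (c), write $g=g^1-g^2$ with $g^1,g^2$ both $i$-proper. Put $h_1=h_{g^1}$, $h_2=h_{g^2}$ and $h=h_1-h_2$. Then $h(q)=\ip{q}{g(q)}$ for almost every $q$, and hence on a dense subset of $\B$.

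(b) By continuity and homogeneity, $h_1=h_2$ on the nonnegative cone of $L^1$. At almost every $q$ both functions have a unique subgradient. Their one-sided derivatives in a direction $r\ge0$ are then $\ip{r}{g^1(q)}$ and $\ip{r}{g^2(q)}$. These agree for all $r\ge0$, so $g^1(q)=g^2(q)$.

(c) For almost every $q$ and every $r\ge0$,
\[
h_1(q+r)-h_1(q)\ \ge\ \ip{r}{g^1(q)}\ \ge\ \ip{r}{g^2(q)}\ \ge\ h_2(q)-h_2(q-r).
\]
By continuity and homogeneity, the inequality between the outer terms holds for all $q,r\ge0$. Apply it at the points $q+lr/M$, $l=0,\dots,M-1$, with increment $r/M$, and sum:
\[
h_1(q+r)-h_1(q)\ \ge\ h_2(q+r-r/M)-h_2(q-r/M).
\]
Letting $M\to\infty$ shows that $h$ is nondecreasing on the nonnegative cone. The assumed bound and continuity give $h(p_k)=0$. So, for any $q\in\B$ and $M>0$,
\[
0=h(0)\le h(\min\{q,Mp_k\})\le h(Mp_k)=0 .
\]
Since $p_k>0$, the function $\min\{q,Mp_k\}$ tends to $q$ in $L^1$ as $M\to\infty$. Hence $h(q)=0$. Thus $\E_ig=0$, and (b) applies.
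\end{proof}

\subsection{Ballots with ties}

Let $\varphi$ be measurable, unanimous and strategy-proof. Write $\varphi(v)=\varphi(v,\cdot)\in\LL^X$. Any injective $u\in\mathbb R^X$ may be used as a report, standing for its normalization in $\V$.

A \textit{ballot} is a pair $t_i=(u_i,x_i)$, where $u_i\in\mathbb R^X$ is arbitrary and $x_i$ is a maximizer of $u_i$. We say that $i$ \textit{declares} $x_i$. An injective $u_i$ is identified with the ballot $(u_i,\tau(u_i))$. For each ballot $(u,x)$, fix a sequence of injective functions $u^m\to u$, all with top $x$. The sequence is the same whichever voter casts the ballot, and it is constant if $u$ is injective. For a profile of ballots $t$, define
\[
F(t)=\lim_m\ \varphi(u_1^m,\dots,u_n^m)\ \in\LL^X,
\]
where the limit is a weak$^*$ limit along the ultrafilter. Then $F$ extends $\varphi$, we have $F_x\ge0$ and $\sum_xF_x=1$, and strategy-proofness passes to the limit:
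\begin{equation}\label{EqIC}
F(t)\cdot u_i\ \dom_i\ F(t_i',t_{-i})\cdot u_i\qquad\text{for all } i,\ t,\ t_i' .
\end{equation}
In particular, $F(t)\cdot u_i$ is $i$-proper. We will also use the following immediate fact:

\begin{quote}
$(\ast)$ If $\varphi$ takes the same value at all valuation profiles with tops $x_1,\dots,x_n$, then $F$ takes that value at all ballot profiles declaring $x_1,\dots,x_n$.
\end{quote}

Given $i$ and $t_{-i}$, call $g\in\LL$ a \textit{floor for $y$} if $-g\dom_i-F_y(t_i'',t_{-i})$ for every ballot $t_i''$. Zero is always a floor. Let $\one_y\in\mathbb R^X$ denote the indicator of $y$. By (\ref{EqIC}), $F_y((-\one_y,x),t_{-i})$ is a floor for $y$, for any $x\ne y$.

\begin{lemma}\label{LemMoves}\textbf{Changing one ballot.}
Fix $i$, $t_{-i}$, and two ballots $t_i=(u,x)$ and $t_i'=(u',x')$. Let $\Phi=F(t_i',t_{-i})$.
\begin{enumerate}
\item[(a)] If $u=u'$, then $F(t)\cdot u=\Phi\cdot u$.
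\item[(b)] Let $Y=\{y:u(y)<u(x)\}$. If $\Phi_y$ is a floor for $y$ for every $y\in Y$, then $F_y(t)=\Phi_y$ for every $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both sides are $i$-proper. By (\ref{EqIC}) and Lemma \ref{LemScores}(a), they have the same image under $\E_i$. Apply Lemma \ref{LemScores}(b).

(b) By (\ref{EqIC}) and Lemma \ref{LemScores}(a),
\[
\sum_{y\in Y}(u(x)-u(y))\,\big[\E_iF_y(t)-\E_i\Phi_y\big]\le0 .
\]
Each bracket is nonnegative because $\Phi_y$ is a floor. Hence $\E_iF_y(t)=\E_i\Phi_y$ for all $y\in Y$. Together with $-\Phi_y\dom_i-F_y(t)$, this shows that $-F_y(t)$ is $i$-proper. The floor property with $t_i''=t_i'$ shows that $-\Phi_y$ is $i$-proper. Apply Lemma \ref{LemScores}(b).
\end{proof}

\subsection{Proof of Theorem \ref{ThmChar}}

In Steps 1--3 we show that there are nonnegative $s_1,\dots,s_n\in\LL$, summing to one, such that $-s_j$ is $i$-proper for all $i\ne j$, and
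\begin{equation}\label{EqFormula}
F(t)=\sum_{j\in N}s_j\,\delta_{x_j}\qquad\text{for every ballot profile } t \text{ declaring } x_1,\dots,x_n .
\end{equation}
We argue by induction on $n$. If $n\ge3$, we assume this statement for all measurable, unanimous and strategy-proof SCFs with $n-1$ voters.

\bigskip\noindent\textbf{Step 1.} \textit{Let $N=G\cup H$ be a partition into nonempty sets, and let $b\ne c$. Then $\varphi$ takes a single value on the valuation profiles where all members of $G$ have top $b$ and all members of $H$ have top $c$. This value is supported on $\{b,c\}$.}

\medskip
The claim is symmetric in $(G,b)$ and $(H,c)$. So if $n\ge3$ we may assume $|H|\ge2$.

Take any $w\in\V$ with top $c$ and worst outcome $b$. Let $a$ be its second-best outcome; since $|X|\ge3$, we have $a\ne b$. Put $\ell_y=1-w(y)$. Then $0<\ell_a\le\ell_y\le\ell_b$ for all $y\ne c$, and $\ell_y<\ell_b$ for $y\ne b$.

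For $x\in\{a,b\}$, let $t^x$ be the profile in which every member of $G$ casts $(-\one_c,x)$ and every member of $H$ casts $w$. Lemma \ref{LemMoves}(a), applied to the members of $G$ in turn, gives $F_c(t^a)=F_c(t^b)$. Hence $\sum_{y\ne c}F_y(t^a)=\sum_{y\ne c}F_y(t^b)$, and so
\begin{align}
g&:=\frac{1-F(t^a)\cdot w}{\ell_a}-\frac{1-F(t^b)\cdot w}{\ell_b}\label{Eqg1}\\
&\phantom{:}=\sum_{y\ne c}\Big(\frac{\ell_y}{\ell_a}-1\Big)F_y(t^a)+\sum_{y\ne c}\Big(1-\frac{\ell_y}{\ell_b}\Big)F_y(t^b).\label{Eqg2}
\end{align}
Fix $j\in H$. By (\ref{Eqg1}), $g\in\D_j$. Every term in (\ref{Eqg2}) is nonnegative, so $g\ge0$.

\medskip\noindent\textit{Claim.} There are a voter $k\ne j$ and a bounded measurable function $\gamma(p_{-j})$ with the following property. If all members of $G$ have top $x\in\{a,b\}$ under $v$, and all members of $H$ report $w$, then for almost every $p_{-j}$,
\begin{equation}\label{EqDiag}
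\ip{p_k}{\,1-\varphi(v,(p_k,p_{-j}))\cdot w\,}=\ell_x\,\gamma(p_{-j}).
\end{equation}
Here $(p_k,p_{-j})$ is the belief profile in which $j$ reports the belief of $k$.

\medskip
Suppose first that $n=2$, and let $k$ be the member of $G$. For each $q\in\B$, the map $v\mapsto(\ip{q}{\varphi_y(v,(q,q))})_{y\in X}$ satisfies the hypotheses of Hylland's theorem. Let $\gamma(q)$ be the weight of voter $k$. It is measurable, being one coordinate of this map at a fixed $v$ with distinct tops, and (\ref{EqDiag}) holds.

Suppose next that $n\ge3$, and pick $k\in H\setminus\{j\}$. Define an SCF for $N\setminus\{j\}$ by letting $j$ copy the whole report of $k$. It is measurable and unanimous. It is strategy-proof, because a deviation by $k$ amounts to a deviation by $j$ followed by a deviation by $k$, both from the same true preference. Let $(s_i')_{i\ne j}$ be given by the induction hypothesis. Then (\ref{EqDiag}) holds with $\gamma(p_{-j})=\sum_{i\in G}\ip{p_k}{s_i'(p_{-j})}$. This proves the claim.

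\medskip
By strategy-proofness,
\[
\ip{q}{\varphi(v,(q,p_{-j}))\cdot w}=\max_{q'\in\B}\ \ip{q}{\varphi(v,(q',p_{-j}))\cdot w},
\]
so the left side is $1$-Lipschitz in $q$. Together with (\ref{EqDiag}), this gives
\[
\big|\E_j(1-\varphi(v)\cdot w)-\ell_x\gamma\big|\ \le\ \|p_j-p_k\|\qquad\text{almost everywhere.}
\]
The bound does not depend on $v$. It therefore passes to the limit, and holds with $F(t^x)$ in place of $\varphi(v)$. In (\ref{Eqg1}) the two terms in $\gamma$ cancel, so $\E_jg\le(1/\ell_a+1/\ell_b)\|p_j-p_k\|$. Lemma \ref{LemScores}(c) yields $g=0$. By (\ref{Eqg2}), $F(t^b)$ is supported on $\{b,c\}$.

Now replace the ballots of $G$ in $t^b$, one at a time, by arbitrary valuations with top $b$. Lemma \ref{LemMoves}(b) applies at each replacement. Indeed, the $c$-coordinate is a floor because the outgoing ballot is $(-\one_c,b)$, and the coordinates outside $\{b,c\}$ are zero. So the value does not change, and
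\begin{equation}\label{EqG}
\varphi(v_G,w,\dots,w)=F(t^b)\quad\text{for all } v_G \text{ with tops } b .
\end{equation}

Fix such a $v_G$. We have shown that $\varphi(v_G,w,\dots,w)$ is supported on $\{b,c\}$ for every $w\in\V$ with top $c$ and worst outcome $b$. All but finitely many terms of the sequence attached to the ballot $(-\one_b,c)$ have top $c$ and worst outcome $b$. So $F$ is also supported on $\{b,c\}$ when $G$ reports $v_G$ and all members of $H$ cast $(-\one_b,c)$. Applying Lemma \ref{LemMoves}(b) as before, we can replace these ballots by arbitrary valuations with top $c$ without changing the value. Hence $\varphi(v_G,v_H)$ is the same for all $v_H$ with tops $c$. By (\ref{EqG}), it equals $F(t^b)$. This completes Step 1.

\bigskip\noindent\textbf{Step 2.} \textit{There are $s_1,\dots,s_n$ with the required properties such that (\ref{EqFormula}) holds whenever at most two outcomes are declared.}

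\medskip
Let $G\subseteq N$ and $b\neq c$. By Step 1, unanimity and $(\ast)$, there is $\alpha^{bc}_G\in\LL$ such that
\[
F(t)=\alpha^{bc}_G\,\delta_b+(1-\alpha^{bc}_G)\,\delta_c
\]
whenever $G$ declares $b$ and $N\setminus G$ declares $c$.

Let the members of $G$ switch from $(-\one_c,b)$ to $(-\one_c,b')$, where $b'\ne c$. By Lemma \ref{LemMoves}(a), $F_c$ is unchanged, so $\alpha_G^{bc}=\alpha_G^{b'c}$. In the same way $\alpha_G^{bc}=\alpha_G^{bc'}$ for $c'\ne b$. Since $|X|\ge3$, such changes connect all ordered pairs of distinct outcomes. So $\alpha_G^{bc}$ does not depend on $(b,c)$. We denote it by $\alpha_G$, and note that $\alpha_G+\alpha_{N\setminus G}=1$.

Let $A,B,C$ be disjoint, possibly empty, sets covering $N$. Choose distinct outcomes $a,b,c$, and let $Z=X\setminus\{a,b\}$. Consider the cyclic profile $t$ in which
\[
A\text{ casts }(-\one_Z,a),\qquad B\text{ casts }(-\one_a,b),\qquad C\text{ casts }(-\one_b,c).
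\]
We apply Lemma \ref{LemMoves}(a) in three ways, each time starting from $t$.
\begin{itemize}
\item If $A$ declares $b$ instead, $\sum_{y\in Z}F_y$ is unchanged, and only $b$ and $c$ are declared. So $\sum_{y\in Z}F_y(t)=\alpha_C$.
\item If $B$ declares $c$ instead, $F_a$ is unchanged, and only $a$ and $c$ are declared. So $F_a(t)=\alpha_A$.
\item If $C$ declares $a$ instead, $F_b$ is unchanged, and only $a$ and $b$ are declared. So $F_b(t)=\alpha_B$.
\end{itemize}
Therefore $\alpha_A+\alpha_B+\alpha_C=1$, that is, $\alpha_{A\cup B}=\alpha_A+\alpha_B$.

Put $s_j=\alpha_{\{j\}}$. Then $s_j\ge0$, $\sum_js_j=1$ and $\alpha_G=\sum_{j\in G}s_j$. Let $v^j$ be a valuation profile in which $j$ has top $b$ and everybody else has top $c$. Then
\begin{equation}\label{Eqsj}
s_j=\varphi_b(v^j).
\end{equation}
For $i\ne j$, the function $\varphi(v^j)\cdot v_i^j=1-(1-v_i^j(b))s_j$ is $i$-proper, so $-s_j$ is $i$-proper. This completes Step 2. Since the $s_j$ sum to one, we also have $s_j\in\D_i$ for all $i$ and $j$.

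\bigskip\noindent\textbf{Step 3.} \textit{Formula (\ref{EqFormula}) holds at every ballot profile.}

\medskip
Fix $a\ne b$, and call a voter an \textit{outsider} if she declares neither $a$ nor $b$. We use induction on the number $m$ of outsiders. Step 2 covers $m=0$. Let $m\ge1$. By $(\ast)$, it suffices to consider a valuation profile $v$ with $m$ outsiders. Let $i$ be one of them, with top $z\notin\{a,b\}$.

Let $t_{-i}$ be any profile of the other voters with at most $m-1$ outsiders, and put $R=\sum_{j\ne i}s_j\delta_{x_j}$. By the induction hypothesis, $F(t_i,t_{-i})=s_i\delta_x+R$ whenever $t_i$ declares $x\in\{a,b\}$. For any outcome $y$, we may take $t_i=(-\one_y,x)$ with $x\in\{a,b\}\setminus\{y\}$. This shows that
\begin{equation}\label{EqFloor}
R_y\text{ is a floor for } y,\text{ for every }y\in X .
\end{equation}
Let $t_i^*=(\one_{\{b,z\}},z)$. Lemma \ref{LemMoves}(b), with $\Phi=s_i\delta_b+R$, gives $F_y(t_i^*,t_{-i})=R_y$ for all $y\notin\{b,z\}$. Hence there is $d(t_{-i})\in\LL$ such that
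\begin{equation}\label{EqDefect}
F(t_i^*,t_{-i})=s_i\delta_z+R+d(t_{-i})\,(\delta_b-\delta_z).
\end{equation}

We show that $d(v_{-i})=0$. Starting from $v_{-i}$, we process in turn each voter $j\ne i$ whose top $x_j$ is not $a$. Let $\kappa=v_j(x_j)-v_j(a)$ and $u=v_j+\kappa\one_a$. Let $j$ cast successively the three ballots
\[
(v_j,x_j),\qquad (u,x_j),\qquad (u,a).
\]
The number of outsiders does not increase, so (\ref{EqDefect}) applies throughout. Denote the successive values of $F(t_i^*,\cdot)$ by $F^0,F^1,F^2$, and those of $d$ by $d^0,d^1,d^2$. Note that $u(b)-u(z)=v_j(b)-v_j(z)\ne0$.

The first change leaves $R$ unchanged. By (\ref{EqDefect}), $F^0_a=F^1_a=R_a$, and
\[
\Delta:=(F^0-F^1)\cdot v_j=(F^0-F^1)\cdot u=(d^0-d^1)\,(v_j(b)-v_j(z)).
\]
By (\ref{EqIC}) and Lemma \ref{LemScores}(a), the first expression gives $\E_j\Delta\ge0$ and the second gives $\E_j\Delta\le0$. Moreover $\Delta=F^0\cdot v_j-F^1\cdot u+\kappa R_a$ belongs to $\D_j$. Lemma \ref{LemScores}(b) yields $\Delta=0$, so $d^0=d^1$.

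The second change leaves $R\cdot u$ unchanged, because $u(a)=u(x_j)$. Lemma \ref{LemMoves}(a) gives $F^1\cdot u=F^2\cdot u$. By (\ref{EqDefect}), $d^1=d^2$.

At the end of the process every $j\ne i$ declares $a$, while $i$ declares $z$. Step 2 shows that $d=0$ at this profile. Hence $d(v_{-i})=0$.

We thus have $F(t_i^*,v_{-i})=s_i\delta_z+R$, where $R$ is now computed at $v_{-i}$. Apply Lemma \ref{LemMoves}(b) with this value as $\Phi$ and with $t_i=v_i$. By (\ref{EqFloor}), its hypothesis holds for every $y\ne z$. So $\varphi(v)=s_i\delta_z+R$. This completes Step 3, and with it the induction on $n$.

\bigskip\noindent\textbf{Step 4.} \textit{Proof of (ii).}

\medskip
So far the inequalities (\ref{EqContest}) are known only almost everywhere. We now choose a version of $s$ that satisfies them everywhere.

Take a refining sequence of countable Borel partitions of $\B$, where the cells of the $m$th partition have diameter at most $1/m$. For $q\in\B$, let $\mu_{m,q}$ be $\mu$ conditioned on the cell containing $q$. If that cell is null, condition instead on the ball of radius $1/m$ around $q$. Define
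\[
s_j^m(p)=\int s_j\ d(\mu_{m,p_1}\otimes\dots\otimes\mu_{m,p_n})\ \in L^\infty .
\]
These functions are nonnegative and sum to one. Each $\mu_{m,q}$ is absolutely continuous with respect to $\mu$, and is concentrated within distance $1/m$ of $q$. Integrating the relation $-s_j\dom_i-s_j$ therefore gives
\[
\ip{p_i}{s_j^m(p)}\le\ip{p_i}{s_j^m(q,p_{-i})}+2/m\qquad\text{for all } i\ne j,\ p,\ q .
\]
Let $\bar s_j(p)$ be the weak$^*$ limit of $s_j^m(p)$ along the ultrafilter. Then $\bar s$ is a contest.

Apply the martingale convergence theorem to $\ip{r}{s_j(\cdot)}$, for $r$ in a countable dense subset of $L^1$. It gives $\bar s=s$ almost everywhere. By (\ref{EqFormula}), $\bar s$ is the required contest. Uniqueness follows from (\ref{Eqsj}). If $\varphi$ is anonymous, (\ref{Eqsj}) shows that $s$ is anonymous almost everywhere. Then every $s^m$ is anonymous, and so is $\bar s$.

\bigskip\noindent\textbf{Step 5.} \textit{Proof of (i) and (iii).}

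\medskip
Fix $y\in X$. We prove the following statement by induction on $k=0,\dots,n$:
\begin{quote}
for every $v$ in which $y$ is nobody's top, and for \textit{all} $p_1,\dots,p_k$, we have $\varphi_y(v,p)=0$ for almost every $(p_{k+1},\dots,p_n)$.
\end{quote}
The case $k=0$ follows from (ii), and the case $k=n$ is (i).

Assume the statement for $k-1$, and fix $v$ and $p_1,\dots,p_{k-1}$. Choose $\varepsilon>0$ such that $v_k'=v_k+\varepsilon\one_y$ is injective and has the same top as $v_k$. By the induction hypothesis and Fubini's theorem, almost every $(p_{k+1},\dots,p_n)$ is such that $\varphi_y((v_k',v_{-k}),(q,p_{-k}))=0$ for a dense set of beliefs $q$. Fix such a $(p_{k+1},\dots,p_n)$, and let
\[
U(u,q)=\ip{q}{\varphi((u,v_{-k}),(q,p_{-k}))\cdot u}.
\]
By strategy-proofness, $U(u,\cdot)$ is Lipschitz. For $q$ in the dense set, the act chosen under the report $v_k'$ is valued equally by $v_k'$ and $v_k$, so $U(v_k',q)\le U(v_k,q)$. By continuity this inequality holds for every $q$. On the other hand, strategy-proofness gives
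\[
U(v_k',q)\ \ge\ U(v_k,q)+\varepsilon\,\ip{q}{\varphi_y(v,(q,p_{-k}))}.
\]
Since $q>0$, we conclude that $\varphi_y(v,(q,p_{-k}))=0$ for every $q$. This proves (i).

For (iii), define $s_j(p)=\varphi_b(v^j,p)$ at every $p$. By (i), $\varphi(v^j,p)$ is always supported on $\{b,c\}$, so strategy-proofness at $v^j$ gives (\ref{EqContest}). The identities $\sum_js_j=1$ and (\ref{EqRule}) hold almost everywhere. Since $\mu^n$ has full support, continuity extends them to all $p$. \qed

\subsection{Proof of Theorem \ref{ThmSmooth}}

Sufficiency follows from Proposition \ref{PropSuff}. For necessity, Theorem \ref{ThmChar}(iii) shows that $\varphi$ is the contest rule of $s_j=\varphi_b(v^j,\cdot)$, which is continuously differentiable. We represent beliefs as probability vectors, so that $\ip{q}{g}=\sum_\omega q(\omega)g_\omega$.

\medskip\noindent(i) Fix $j$, and extend $g=s_j$ to $(\mathbb R^\Omega_{++})^N$ so that it is homogeneous of degree zero in each belief. For each voter $i$, let $U_i(p)=\ip{p_i}{g(p)}$. The map $q\mapsto\ip{p_i}{g(q,p_{-i})}$ has a minimum at $q=p_i$ if $i\ne j$, and a maximum there if $i=j$. The first-order condition shows that the gradient of $U_i$ with respect to $p_i$ is $g$. Hence the Jacobian of $g$ with respect to each voter's belief is symmetric.

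Fix $i\ne k$. Write $\partial_\omega=\partial/\partial p_i(\omega)$ and $\partial'_\omega=\partial/\partial p_k(\omega)$, and let $T=\sum_\omega p_i(\omega)\,\partial'_\omega$. By symmetry of the Jacobian in $p_k$, for every state $\nu$,
\[
Tg_\nu=\sum_\omega p_i(\omega)\,\partial'_\nu g_\omega=\partial'_\nu U_i .
\]
Since $\partial_\omega T=T\partial_\omega+\partial'_\omega$, we obtain, in the sense of distributions,
\[
T(\partial_\omega g_\nu)=\partial_\omega\partial'_\nu U_i-\partial'_\omega g_\nu=\partial'_\nu g_\omega-\partial'_\omega g_\nu=0 .
\]
The function $\partial_\omega g_\nu$ is continuous, so it is constant along the integral curves of $T$. These curves replace $p_k$ by $p_k+\theta p_i$ and leave the other beliefs fixed. Displaying only the beliefs of $i$ and $k$, and using homogeneity, we get for all $\theta>0$
\[
\partial_\omega g_\nu(p_i,p_k)=\partial_\omega g_\nu(p_i,\,p_k+\theta p_i)=\partial_\omega g_\nu(p_i,\,p_i+p_k/\theta).
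\]
As $\theta\to\infty$, the right side tends to $\partial_\omega g_\nu(p_i,p_i)$. So the Jacobian of $g$ with respect to $p_i$ does not depend on $p_k$. This holds for all $i\ne k$, and hence each $s_j$ is additively separable across voters.

Fix a reference belief $q^\circ$. We can then write
\[
s_j(p)=w_j+\sum_{i\in N}A_{ij}(p_i),\qquad w_j=s_j(q^\circ,\dots,q^\circ),\qquad A_{ij}(q^\circ)=0,
\]
with each $A_{ij}$ continuously differentiable. From $\sum_js_j=1$ we get $\sum_jw_j=1$ and $\sum_jA_{ij}=0$ for each $i$. For $i\ne j$, condition (\ref{EqContest}) says that $S_{ij}=-A_{ij}$ is a proper scoring rule. Since $A_{jj}=\sum_{i\ne j}S_{ji}$, we obtain (\ref{EqScoring}).

\medskip\noindent(ii) If $\varphi$ is anonymous, so is $s$. Then $w_j=1/n$, and all the $S_{ij}$ constructed above equal a single rule $S^\circ$. Formula (\ref{EqScoring}) becomes (\ref{EqELF}) with $S=n(n-1)S^\circ$. Let $j$ report $q$, and let all other voters report $q'$. Then $s_j\ge0$ gives $S(q')-S(q)\le1$ in every state. Subtract from $S$, in each state, its infimum over beliefs. This preserves properness and formula (\ref{EqELF}), and it yields $0\le S\le1$. \qed

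\end{document}
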